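\documentclass[prd,twocolumn,aps,amsmath,amssymb]{revtex4}

\begin{document}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}\newcommand{\eea}{\end{eqnarray}}
\def\no{\nonumber}
\def\eq#1{Eq.~(\ref{#1})}
\def\order#1{{\mathcal{O}}(#1)}
\def\etp{\eta^{\prime}}
\def\la{\langle}\def\ra{\rangle}
\def\half{{\textstyle\frac{1}{2}}}

\title{Penguin hadronic matrix elements in $B\to K\etp$ beyond next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive two sum rules for the matrix elements of the pseudoscalar quark densities between the vacuum and the $\pi^0$, $\eta$ and $\etp$. The main one holds through third order in the combined chiral and $1/N_c$ expansion, two orders beyond the available expressions for these matrix elements. At second order, the sum rules give the four $\eta$ and $\etp$ densities in closed form, with only two free constants. Combined with lattice data, they disfavour the proposed 60\% enhancement of the strange density of the $\etp$ as an explanation of the large $B\to K\etp$ rate.
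\end{abstract}
\maketitle

The $B^0$ meson decays into $K^0\etp$ far more often than into $K^0\pi^0$. The experimental averages quoted in Ref.~\cite{GK} give
\be
\frac{Br(B^0\to K^0\etp)}{Br(B^0\to K^0\pi^0)}=6.5\pm0.5, \label{eq:exp}
\ee
whereas quark counting suggests a ratio close to three. The dominant penguin operator is a product of two quark densities, so this ratio depends strongly on $\la0|\bar s\gamma_5s|\etp\ra$. G\'erard and Kou~\cite{GK} computed the first corrections to this matrix element in a large-$N_c$ effective theory. They found it 60\% above earlier estimates~\cite{AG,BN}, enough to account for \eq{eq:exp}. Other enhancements of the densities were proposed later~\cite{others}.

The complete next-to-leading order (NLO) expressions for the densities are now known~\cite{RQCD}, and two lattice determinations are available~\cite{RQCD,ETMC}. Masses, mixing and decay constants have been computed at the next order (NNLO)~\cite{NNLO,LYZ}, where the Lagrangian of Ref.~\cite{LYZ} contains thirteen more couplings. The octet decay constants fix one combination of the densities. To our knowledge, the separate densities have not been obtained beyond NLO. In this letter, we obtain them at NNLO and derive a sum rule which holds one order further (N$^3$LO). To this end, we compare the full correlator of two densities with its quark-connected part. Almost all the couplings cancel in the difference.

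For each flavour $a=u,d,s$, the axial Ward identity reads
\be
\partial^\mu(\bar q_a\gamma_\mu\gamma_5q_a)=J_a+\frac{\alpha_s}{4\pi}G\tilde G,\quad
J_a\equiv2m_a\bar q_ai\gamma_5q_a . \label{eq:ward}
\ee
We are after the real, scale-independent quantities
\be
h^a_P=\la0|J_a|P\ra,\qquad P=\pi^0,\eta,\etp .
\ee
They determine the residues of the correlator
\bea
\Pi_{ab}(t)&=&i\int d^4x\,e^{ikx}\la0|TJ_a(x)J_b(0)|0\ra\no\\
&=&\delta_{ab}\,C_a(t)+\Delta_{ab}(t),\qquad t=k^2,
\eea
where $C_a$ and $\Delta_{ab}$ are the quark-connected and quark-disconnected contractions.

To isolate $C_a$, we use partial quenching~\cite{PQ}. Each quark $q_a$ is given a degenerate twin $q_{a'}$, together with a ghost which cancels the determinant of the twin. Then $C_a$ is the correlator of $(J_a-J_{a'})/\sqrt2$. Its ground state contributes $f_a^2M_a^4/(M_a^2-t)$, which defines $f_a$ and $M_a$. For $a=u,d$ in the isospin limit this state is the pion, with $f_\pi\simeq130$~MeV. For $a=s$ it is the $\eta_s$, whose mass and decay constant are known to 0.3\% from the lattice~\cite{HPQCD}.

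Two properties of $\Delta_{ab}$ are exact. In Euclidean space, with a chirally symmetric regularisation,
\be
\Delta_{ab}(-Q^2)=-4\int d^4x\,e^{iQx}\,\overline{\omega_a(x)\omega_b(0)}. \label{eq:omega}
\ee
Here $\omega_a(x)=m_a\,{\rm tr}\,\gamma_5S_a(x,x)$ is real, $S_a$ is the quark propagator and the bar denotes the gauge average. By the index theorem, $\int d^4x\,\omega_a$ is the topological charge for any value of $m_a$. Hence~\cite{index}
\be
\Delta_{ab}(0)=-4\chi\quad\mbox{for all }a,b, \label{eq:chi}
\ee
with $\chi$ the topological susceptibility of full QCD. Moreover, the gauge measure is positive, so the matrix in \eq{eq:omega} is negative semi-definite. If $\sum_av_a=0$, the form $\sum v_av_b\Delta_{ab}(t)$ is thus non-positive for $t<0$ and vanishes at $t=0$. This gives
\be
\sum_{a,b}v_av_b\,\Delta'_{ab}(0)\ge0 . \label{eq:pos}
\ee

We now evaluate $\Delta_{ab}$ in large-$N_c$ chiral perturbation theory~\cite{KL}, for arbitrary non-zero quark masses. Our only assumptions are the standard rules of this theory and of its partially quenched extension. The expansion parameter is
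\be
t\sim m_a\sim1/N_c\sim\delta .
\ee
An operator with $n$ flavour traces has a coefficient at most of order $N_c^{2-n}$, each factor $\ln\det U$ counting as a trace. Each meson loop costs $\delta^2$. The correlator starts at $f^2M^2=\order{\delta^0}$, so N$^k$LO means $\order{\delta^k}$. We write $U=\exp(2i\Phi/f)$ and $\sigma=2B(m+ip)$, where the diagonal source $p$ couples to $\bar qi\gamma_5q$. Then
\bea
{\cal L}&=&\frac{f^2}{8}\la D_\mu UD^\mu U^\dagger+\sigma U^\dagger+U\sigma^\dagger\ra+\frac{\tau}{2}(\ln\det U)^2\no\\
&&+\,L_8\la\sigma U^\dagger\sigma U^\dagger+\mbox{h.c.}\ra+\cdots, \label{eq:L}
\eea
where the dots stand for all the other operators allowed by the symmetries. The brackets are graded traces, and the indices $i,j$ below run over quarks and twins. We use the basis of Ref.~\cite{KL}. In this basis, the LO and NLO vertices carry at most one derivative per meson field and none on $\sigma$. Among them, only the $L_8$ term couples two sources $\sigma$ to mesons.

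Parity forbids vertices with three pseudoscalar legs, sources included. Every one-loop graph for $\Pi_{ij}$ is therefore a tadpole, and two-loop graphs start at $\order{\delta^4}$. Through $\order{\delta^3}$, each term in the expansion of $\Pi_{ij}$ is thus a rational function of $t$. It splits uniquely into a polynomial and a part which vanishes at large $t$. The latter is the expansion of the meson poles, with their corrected masses and residues. For physical flavours these are the $\pi^0$, $\eta$ and $\etp$ poles, since twins and ghosts cancel. For $C_a$ there is only the pole at $M_a^2$, since the $a\leftrightarrow a'$ symmetry forbids any mixing. It remains to find the polynomial.

Consider first the tree graphs, and expand their propagators in powers of $m/t$ and $\tau/(f^2t)$. Each term is then a power of $t$ times a product of traces of $m$ and $p$. A massless propagator brings a factor $1/f^2\sim1/N_c$ and merges two traces into one. It turns two factors of order $N_c^{2-n_1}$ and $N_c^{2-n_2}$ into a term of order $N_c^{2-n}$ with $n=n_1+n_2-1$ traces, so the trace rule is preserved.

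If both sources sit in the same trace, the contribution to $\Pi_{ij}$ has the form $\delta_{ij}\,c(m_i,t)$, with the same function $c$ for a quark and for its twin. If they sit in different traces, the only polynomial terms through $\order{\delta^3}$ are, with $p=\order{\delta}$,
\be
\la p\ra^2=\order{\delta^2},\qquad \la p\ra\la mp\ra,\ \ t\la p\ra^2=\order{\delta^3}. \label{eq:traces}
\ee
Indeed, a further power of $m$ or $t$, or a third trace $\la m\ra$, gives at least $\order{\delta^4}$.

Consider next the one-loop graphs, which contain LO vertices and at most one NLO vertex. Since each meson leg carries at most one derivative, the source-meson vertices do not depend on $t$ and the self-energy insertions are at most linear in $t$. A chain of $n\ge1$ propagators and $n-1$ insertions therefore falls off at least like $1/t$. Only the tadpole with both sources on the same vertex is left. From \eq{eq:L}, this vertex is
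\be
\frac{32B^2L_8}{f^2}\,\la p\Phi p\Phi+p^2\Phi^2\ra . \label{eq:L8}
\ee
The renormalised contraction of $\Phi_{ij}$ with $\Phi_{ji}$ is
\be
I_{ij}=\frac{M_{ij}^2}{16\pi^2}\ln\frac{M_{ij}^2}{\mu^2},\qquad M_{ij}^2=\half(M_i^2+M_j^2),
\ee
plus a $\tau$-dependent term if $i=j$. That term and the whole of $\la p^2\Phi^2\ra$ only modify $c(m_i,t)$. The rest of the trace in \eq{eq:L8} equals $\sum p_ip_jI_{ij}$.

The generating functional is $\sum p_ip_j\Pi_{ij}/(8m_im_j)$, and $C_a=\Pi_{aa}-\Pi_{aa'}$. The polynomial part of $C_a$ is therefore just $c(m_a,t)$, and it cancels in $\Delta_{ab}$:
\bea
\Delta_{ab}(t)&=&\sum_P\frac{h^a_Ph^b_P}{M_P^2-t}-\delta_{ab}\frac{f_a^2M_a^4}{M_a^2-t}\no\\
&&-\,m_am_b(\kappa_{ab}+\kappa''t)+\order{\delta^4}, \label{eq:Delta}\\
\kappa_{ab}&=&\kappa+\kappa'(m_a+m_b)-\frac{256B^2L_8}{f^2}I_{ab}. \label{eq:kappa}
\eea
The flavour-blind constants $\kappa$, $\kappa'$ and $\kappa''$ multiply the three structures in \eq{eq:traces}. The $\mu$ dependence of $I_{ab}$ is absorbed by $\kappa'$. At NNLO, only $\kappa$ is present. Setting $t=0$ and using \eq{eq:chi}, we obtain our main sum rule:
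\be
\sum_P\frac{h^a_Ph^b_P}{M_P^2}=\delta_{ab}f_a^2M_a^2-4\chi+\kappa_{ab}\,m_am_b+\order{\delta^4}. \label{eq:A}
\ee

A second sum rule follows from the slope at $t=0$. Let us give the quark masses the phases $v_i\beta(x)$, with $\la v\ra=0$. The two-derivative term of the generating functional is then $\frac18(\partial\beta)^2\sum v_iv_j\Pi'_{ij}(0)$. An anomaly-free rotation trades these phases for an axial field, $D_\mu U=\partial_\mu U+\frac i2\partial_\mu\beta\,\{v,U\}$. Any $\beta$-$\Phi$ vertex is now proportional to $t$. Meson exchange is thus of order $t^2$, and only contact graphs contribute to the slope. From the kinetic term, $\sum v_iv_j\Pi'_{ij}(0)$ receives the vacuum expectation value of
\be
\frac{f^2}{2}\la v^2+vUvU^\dagger\ra=f^2\la v^2\ra+2\la v\Phi v\Phi-v^2\Phi^2\ra+\cdots .
\ee
The diagonal fields commute with $v$ and drop out, so that this value is, at one loop,
\be
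\sum_iv_i^2\Big(f^2-2\sum_{b=u,d,s}I_{ib}\Big)+2\sum_{i,j}v_iv_jI_{ij}. \label{eq:slope}
\ee

Through NNLO, the other operators enter only at tree level. If both factors of $v$ sit in one trace, they add a function of $m_i$ to the parenthesis in \eq{eq:slope}. Otherwise, since $\la v\ra=0$, they start with $\la vm\ra^2$, which is three orders below $f^2$. The choice $v_a=-v_{a'}$, with all other entries zero, shows that the corrected parenthesis is $C'_a(0)$. The last term of \eq{eq:slope} is therefore the slope of $\Delta$. Comparing with \eq{eq:Delta}, we find at NNLO, for $\sum_av_a=0$,
\be
\sum_P\frac{(\sum_av_ah^a_P)^2}{M_P^4}=\sum_av_a^2f_a^2+2\sum_{a,b}v_av_bI_{ab}. \label{eq:B}
\ee
The scale $\mu$ cancels on the r.h.s.

Both sum rules have lower-order ancestors. Shore~\cite{Shore} saturated the zero-momentum Ward identities with the $\eta$ and $\etp$ poles. In \eq{eq:A}, the connected poles replace his quark condensates, and this is what reduces the corrections to $\kappa_{ab}$. \eq{eq:B} is a form of the relation between the octet, pion and kaon decay constants studied by Leutwyler and Kaiser~\cite{F8}; using the $\eta_s$ in place of the kaon removes all NNLO couplings from it. The idea that excited states cancel between the full and the connected correlators is also used, as an approximation, in lattice analyses~\cite{Neff,ETMC}. \eq{eq:Delta} gives the low-energy corrections to that approximation.

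Two checks are immediate. For $v=(-\half,-\half,1)$ in the isospin limit, \eq{eq:slope} gives $\frac32(f^2-6I_{us})$, the known chiral logarithm of $\frac32f_\eta^2$~\cite{GL}. Next, to first order in the inverse squared cut-offs, the matrix elements of Ref.~\cite{GK} can be written as
\be
h^a_P=f_aM_a^2\,O_{aP}\Big[1+\frac{M_P^2-M_a^2}{\Lambda_0^2}\Big]. \label{eq:GK}
\ee
Here the rotation $O$ diagonalises ${\cal M}_{ab}=M_a^2\delta_{ab}+\frac13m_0^2n_an_b$, with $n_a=1-M_a^2/(2\Lambda_2^2)$ and $f_an_a=f(1+M_a^2/\Lambda_0^2)$~\cite{GK04}. The inverse of ${\cal M}$ is $\delta_{ab}/M_a^2-\gamma\,n_an_b/(M_a^2M_b^2)$ for some constant $\gamma$. To the same order, the l.h.s.\ of \eq{eq:A} is then $\delta_{ab}f_a^2M_a^2-\gamma f^2$, as required at NLO.

From now on we take $m_u=m_d=m_q$ and define
\be
r=m_s/m_q,\qquad d_P=h^s_P-h^q_P .
\ee
Phases are chosen such that $h^q_{\eta,\etp}>0$, so that $d_\eta<0<d_{\etp}$ as at leading order. We contract the sum rules with $(-\half,-\half,1)$ and $(\half,\half,0)$, which removes the $\pi^0$. At NNLO, this gives
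\bea
S_0&\equiv&\sum_P\frac{d_P^2}{M_P^2}=f_s^2M_s^2+\half f_\pi^2M_\pi^2+\kappa(m_s-m_q)^2,\no\\
S_1&\equiv&\sum_P\frac{d_P^2}{M_P^4}=f_s^2+\half f_\pi^2+\ell,\no\\
X&\equiv&\sum_P\frac{h^q_Pd_P}{M_P^2}=-\half f_\pi^2M_\pi^2+\kappa\,m_q(m_s-m_q),\no\\
Y&\equiv&\sum_P\frac{(h^q_P)^2}{M_P^2}=\half f_\pi^2M_\pi^2-4\chi+\kappa\,m_q^2, \label{eq:four}
\eea
where $\ell=2(I_{ss}-2I_{qs}+I_{qq})$, that is
\be
\ell=\frac{1}{8\pi^2}\Big[M_s^2\ln\frac{M_s^2}{M_{qs}^2}+M_\pi^2\ln\frac{M_\pi^2}{M_{qs}^2}\Big].
\ee
This is positive by convexity, in agreement with \eq{eq:pos}.

The first two lines of \eq{eq:four} are linear in $d_P^2$. The last two fix the length of the two-component vector $h^q_P/M_P$ and its projection on $d_P/M_P$. With $Z=(S_0Y-X^2)^{1/2}$, the NNLO density matrix elements are therefore
\bea
&\bullet&h^s_\eta=h^q_\eta-M_\eta^2\sqrt{\frac{M_{\etp}^2S_1-S_0}{M_{\etp}^2-M_\eta^2}} \label{eq:r1}\\
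&\bullet&h^s_{\etp}=h^q_{\etp}+M_{\etp}^2\sqrt{\frac{S_0-M_\eta^2S_1}{M_{\etp}^2-M_\eta^2}} \label{eq:r2}\\
&\bullet&h^q_\eta=\frac{1}{S_0}\Big[Xd_\eta+\frac{M_\eta}{M_{\etp}}Zd_{\etp}\Big] \label{eq:r3}\\
&\bullet&h^q_{\etp}=\frac{1}{S_0}\Big[Xd_{\etp}-\frac{M_{\etp}}{M_\eta}Zd_\eta\Big]. \label{eq:r4}
\eea
No mixing scheme has been assumed. Apart from masses and the two decay constants $f_\pi$ and $f_s$, only $\kappa$ and $\chi$ appear.

These two constants can also be eliminated from \eq{eq:A} alone. The vector $(-\half,-\half,1)$ annihilates the $\chi$ term, and $(-\frac r2,-\frac r2,1)$ annihilates the $\kappa$ term. Contracting one index with each, we get
\be
\sum_{P=\eta,\etp}\frac{(h^s_P-h^q_P)(h^s_P-rh^q_P)}{M_P^2}=f_s^2M_s^2+\frac r2f_\pi^2M_\pi^2+E . \label{eq:I}
\ee
Through NNLO, $E=0$: this relation has no free parameter and no chiral logarithm. Its first correction follows from \eq{eq:kappa}:
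\bea
E&=&\kappa'm_s(m_s-m_q)^2 \label{eq:E}\\
&&-\frac{64L_8M_s^2}{f^2}\left[M_s^2(I_{ss}-I_{qs})-M_\pi^2(I_{qs}-I_{qq})\right].\no
\eea
Finally, contracting both indices with $(\half,\half,-\frac1r)$ removes $\kappa$ and $\kappa'$ together. Through N$^3$LO,
\bea
&&\sum_{P=\eta,\etp}\frac{(h^q_P-h^s_P/r)^2}{M_P^2}=\half f_\pi^2M_\pi^2+\frac{f_s^2M_s^2}{r^2}\no\\
&&\qquad\qquad-\,4\chi\Big(1-\frac1r\Big)^2-\frac{32L_8}{f^2}M_\pi^4\,\ell . \label{eq:III}
\eea
No coupling of the NNLO or N$^3$LO Lagrangians is left in this relation.

We turn to the numerical consequences. Here the truncation errors are estimates, and correlations among the lattice inputs are neglected. We use the physical $\eta$ and $\etp$ masses, $M_\pi=134.8$~MeV, $M_K=494.2$~MeV, $f_\pi=130.4$~MeV, $r=27.23$~\cite{FLAG} and~\cite{HPQCD}
\be
M_s=688.5(2.2)\ \mbox{MeV},\quad f_s=181.14(55)\ \mbox{MeV}. \label{eq:etas}
\ee
At NLO, where $\kappa=\ell=0$, one has $S_0=0.01571$~GeV$^4$ and $S_1=0.04131$~GeV$^2$. This already gives $d_\eta=-0.057$~GeV$^3$ and $d_{\etp}=0.067$~GeV$^3$, without any mixing angle as input.

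Beyond NLO we rely on \eq{eq:I}, whose r.h.s.\ is $0.01976$~GeV$^4$ for $E=0$. To estimate $E$, we take $L_8/f^2\simeq0.05$~GeV$^{-2}$, as suggested by the NLO relation $f_a^2M_a^2/m_a\propto1+32L_8M_a^2/f^2$. We then let $\kappa'(\mu)$ vanish at a scale between 0.7 and 1.4~GeV. This changes the r.h.s.\ by at most about 3.5\%. For the light-quark densities, we use the lattice result of Ref.~\cite{ETMC},
\be
(h^q_\eta,h^q_{\etp})=\frac{f_lM_\pi^2}{\sqrt2}(\cos\phi,\sin\phi), \label{eq:light}
\ee
with $f_l=138.6(4.4)$~MeV and $\phi=39.3(2.0)^\circ$. The anomaly cancels in $d_P$~\cite{AF}, so \eq{eq:ward} relates it exactly to the usual octet parameters:
\be
\Big(\frac{d_\eta}{M_\eta^2},\frac{d_{\etp}}{M_{\etp}^2}\Big)=-\sqrt3\,F_8(\cos\theta_8,\sin\theta_8). \label{eq:F8}
\ee

\begin{table*}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&this work&\multicolumn{2}{|c|}{previous estimates}&\multicolumn{2}{|c|}{lattice}\\
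\hline
&\eq{eq:num}&GK~\cite{GK}&BN~\cite{BN}&RQCD~\cite{RQCD}&ETMC~\cite{ETMC}\\
\hline\hline
$h^s_\eta$&$-0.054(2)$&$-0.053(8)$&$-0.055$&$-0.052(2)$&$-0.051(2)$\\
\hline
$h^s_{\etp}$&$0.070(6)$&$0.109(16)$&$0.068$&$0.081(7)$&$0.062(2)$\\
\hline
l.h.s./r.h.s.\ of \eq{eq:I}&1 (imposed)&$1.30(26)$&$1.02$&$1.04(5)$&$0.88(4)$\\
\hline
\end{tabular}
\caption{Strange density matrix elements in GeV$^3$, in our sign convention. The RQCD entries are converted from $F_8=115.0(2.8)$~MeV and $\theta_8=-25.8(2.3)^\circ$ with \eq{eq:F8}. The ETMC entries are converted from the single-angle parametrisation of Ref.~\cite{ETMC}. The last row uses $E=0$ and \eq{eq:light} in every column; it should equal one within about 3.5\%.}
\label{tab}
\end{center}
\end{table*}

Table~\ref{tab} tests \eq{eq:I} against earlier results. The RQCD values satisfy it. The ETMC values fall short by about two standard deviations once the truncation error is included. The two calculations give $\theta_8=-25.8(2.3)^\circ$ and $-20.9(1.4)^\circ$, respectively. Their weighted mean is $-22.2(2.2)^\circ$, with the error scaled by 1.8. For this angle, \eq{eq:I} is a quadratic equation for $F_8$. It gives $F_8=115(3)$~MeV and
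\be
h^s_\eta=-0.054(2)\ \mbox{GeV}^3,\quad h^s_{\etp}=0.070(6)\ \mbox{GeV}^3 . \label{eq:num}
\ee
The truncation error is 2\%. The error on $h^s_{\etp}$ comes almost entirely from the spread in $\theta_8$, so \eq{eq:num} is not more precise than its lattice input.

With these values, \eq{eq:III} gives $\chi^{1/4}=77.5(3)$~MeV. This agrees with the two-flavour chiral result for $m_u=m_d$, $77.8(4)$~MeV~\cite{axion}. The second sum rule works less well. It predicts $F_8=117$~MeV at NLO, and $122$~MeV once $\ell=0.0033$~GeV$^2$ is included. The latter is 6\% above the RQCD value and further still from the ETMC one. This points to a sizable N$^3$LO correction to $\ell$, which we have not computed. For this reason, \eq{eq:B} was not used in \eq{eq:num}.

The sign of the slope, however, is guaranteed by \eq{eq:pos}, and this limits $h^s_{\etp}$ without any input on $\theta_8$. Up to the N$^3$LO term $\kappa''(m_s-m_q)^2$, which we neglect, Eqs.~(\ref{eq:pos}) and (\ref{eq:Delta}) imply
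\be
x^2+y^2\ge f_s^2+\half f_\pi^2,\quad x\equiv-\frac{d_\eta}{M_\eta^2},\quad y\equiv\frac{d_{\etp}}{M_{\etp}^2}. \label{eq:circle}
\ee
The l.h.s.\ of \eq{eq:I} is
\be
M_\eta^2x^2+M_{\etp}^2y^2+(r-1)(h^q_\eta x-h^q_{\etp}y),
\ee
which increases with $x$. The value $h^s_{\etp}=0.109$~GeV$^3$ of Ref.~\cite{GK} means $y=0.118$~GeV, hence $x\ge0.166$~GeV. The l.h.s.\ is then at least $0.0234$~GeV$^4$, or 19\% above the r.h.s., while the combined uncertainty from $E$ and the inputs is 4\%. Allowing for twice this uncertainty, we find in the same way
\be
h^s_{\etp}\lesssim0.084\ \mbox{GeV}^3 . \label{eq:bound}
\ee

As shown above, \eq{eq:GK} itself respects \eq{eq:A}. The conflict comes from the numerical values of the cut-offs. These were fitted in Ref.~\cite{GK04} to a mixing angle taken from $J/\psi$ decays, and the fitted mass matrix corresponds to $M_s\simeq0.75$~GeV. This is now excluded by \eq{eq:etas}.

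To see the effect on $B\to K\etp$, we adopt the approximations of Ref.~\cite{GK}. Only the factorised density-density penguin is kept, and the $B$ form factors are related by quark counting. Then
\be
\frac{A(B^0\to K^0\etp)}{A(B^0\to K^0\pi^0)}=-\Big[\sin\phi+\frac{r+1}{\sqrt2\,r}\,\frac{h^s_{\etp}}{f_KM_K^2}\Big].
\ee
With $f_K=155.7$~MeV, \eq{eq:num} leads to
\be
\frac{Br(B^0\to K^0\etp)}{Br(B^0\to K^0\pi^0)}=3.9\pm0.5,
\ee
where the error does not cover the approximations just listed. The central value in \eq{eq:exp} would require $h^s_{\etp}\simeq0.099$~GeV$^3$, above the limit in \eq{eq:bound}.

In conclusion, we have shown that the $\pi^0$, $\eta$ and $\etp$ density matrix elements obey the sum rule (\ref{eq:A}) through N$^3$LO in the chiral and $1/N_c$ expansion, with loops and Zweig-violating operators included. At NNLO, the four $\eta$ and $\etp$ matrix elements are given by Eqs.~(\ref{eq:r1})--(\ref{eq:r4}). Two constants must still be taken from elsewhere, but the relation (\ref{eq:I}) is free of both and provides a test for any future lattice calculation. With present data, the strange density of the $\etp$ is too small to explain the $B\to K\etp$ rate by itself. The remainder has to be sought in the form factors or in amplitudes beyond the factorised penguin.

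\end{document}
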